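\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\begin{document}

\title{Kontsevich quantization and bi-invariant systems on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare a system of bi-invariant differential equations on a Lie group with
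the constant coefficient system on its Lie algebra $\g$ given by the Duflo
isomorphism. When each is combined with the Chevalley--Eilenberg complex of the
adjoint action, the two are conjugate by an invertible matrix of analytic
differential operators. An example of dimension eight shows that the systems
themselves need not be conjugate by any linear map.

As applications we obtain a Nullstellensatz for the Duflo isomorphism, with
exponent $\dim\g+1$, the associated variety of every central quotient of
$U(\g)$, and a converse to Kostant's freeness criterion. For Lie superalgebras
the method determines all infinitesimal characters. For nonlinear Poisson
brackets it quantizes every reduced level set of Casimir functions.
\end{abstract}

\section{Introduction}

Let $G$ be a Lie group of dimension $d$, with Lie algebra $\g$. By a theorem of
Duflo \cite{duflo}, the algebra of bi-invariant differential operators on $G$ is
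isomorphic to the algebra of invariant constant coefficient operators on $\g$.
Kashiwara and Vergne \cite{kv} conjectured that corresponding operators act in
the same way on invariant distributions. Andler, Dvorsky and Sahi \cite{ads}
proved this by means of Kontsevich's quantization \cite{kont}, and stronger
forms of the conjecture were settled in \cite{ast} and \cite{am}.

For a single equation this is enough, since an invariant fundamental solution
takes care of all right-hand sides. For a system $z_1u=\dots=z_mu=0$ the first
questions are different: which other equations follow from it, and what is its
characteristic variety? They concern the ideal that the $z_i$ generate in the
whole enveloping algebra, where the Duflo map is not linear over the center. In
this paper we show how much of the comparison between $G$ and $\g$ survives for
systems.

We use the notation of \cite{ads}, with complex coefficients throughout. The
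symmetric algebra $\cS$ and the enveloping algebra $\cU$ are the convolution
algebras of distributions supported at $0\in\g$ and at $1\in G$. Their
subalgebras of $\g$-invariants are $\cI$ and $\cZ$. The spaces of all germs of
distributions at these points are $\mathbf{S}$ and $\mathbf{U}$, and
$\mathfrak{D}$ is the algebra of germs at $0$ of analytic differential operators
on $\g$. The Duflo map is the bijection
\[
\eta:\mathbf{S}\rightarrow\mathbf{U},\qquad \eta(P)=\exp_{\ast}(P\rho),\qquad
\rho(x)=\det\left(\frac{\sinh(\operatorname{ad}x/2)}{\operatorname{ad}x/2}\right)^{1/2}.
\]
It restricts to an algebra isomorphism $\cI\rightarrow\cZ$. These two algebras
act on $\mathbf{S}$ and $\mathbf{U}$ by convolution.

Let $\Lambda=\bigoplus\Lambda^{k}$ be the exterior algebra on
$\epsilon_1,\dots,\epsilon_m$, and put $\iota_i=\partial/\partial\epsilon_i$. If
$z_1,\dots,z_m$ are commuting endomorphisms of a $\g$-module $M$, we form the
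complex
\[
K(M;z)=\bigoplus_{j,k}\Hom(\wedge^{j}\g,M)\otimes\Lambda^{k},\qquad
\delta=\delta_{\mathrm{CE}}+(-1)^{j}\sum_i z_i\iota_i .
\]
Here $\delta_{\mathrm{CE}}$ is the Chevalley--Eilenberg differential, and the
term of bidegree $(j,k)$ has degree $j-k$. Our main result is the following.

\begin{theorem}\label{t-conj}
Let $p_1,\dots,p_m\in\cI$. There is an invertible matrix $\Psi$ over
$\mathfrak{D}$ such that, for every $\lambda\in\C^m$,
\[
\eta\circ\Psi:K(\mathbf{S};p-\lambda)\longrightarrow K(\mathbf{U};\eta(p)-\lambda)
\]
is an isomorphism of complexes. The map $\Psi$ fixes the elements of bidegree
$(0,0)$. The same holds with $\cS$ and $\cU$ in place of $\mathbf{S}$ and
$\mathbf{U}$.
\end{theorem}

For $m=1$, the component of this statement from bidegree $(0,1)$ to bidegree
$(0,0)$ is the theorem of Andler, Dvorsky and Sahi. No independence is assumed
of the $p_i$.

\begin{corollary}\label{c-derived}
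Let $R=\C[t_1,\dots,t_m]$ act through $p_i$ and $\eta(p_i)$. The
Chevalley--Eilenberg complexes of $\mathbf{S}$ and $\mathbf{U}$ are isomorphic
in the derived category of $R$-modules, and so are those of $\cS$ and $\cU$.
\end{corollary}

For $\cS$ and $\cU$, the corresponding statements about cohomology and homology
groups are contained in \cite{kont}, \cite{pt} and \cite{cr}. By a result of Alm
\cite{alm}, there is no universal $A_\infty$ lift of the Duflo isomorphism to
the cochain \emph{algebras}.

We now turn to applications. They involve only $\cS$ and $\cU$, and their proofs
apply to any finite-dimensional complex Lie algebra. Put
\[
J=\sum_i\cS p_i,\qquad J'=\sum_i\cU\eta(p_i).
\]

\begin{theorem}\label{t-null}
Let $q\in\cI$ and $N=\min(m,d)+1$. If $q\in J$, then $\eta(q)^{N}\in J'$. If
$\eta(q)\in J'$, then $q^{N}\in J$.
\end{theorem}

Write $\gr J$ and $\gr J'$ for the ideals of leading terms. The zero set of
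$\gr J'$ is the associated variety of $\cU/J'$, that is, the characteristic
variety of the system at $1\in G$.

\begin{theorem}\label{t-variety}
The ideals $\gr J$ and $\gr J'$ have the same radical. Thus the associated
variety of $\cU/J'$ is the asymptotic cone of
$\{p_1=\dots=p_m=0\}\subset\g_{\C}^{\ast}$, and the Gelfand--Kirillov dimension
of $\cU/J'$ is the dimension of this set. If the $p_i$ are homogeneous and $J$
is radical, then $\gr J'=J$.
\end{theorem}

Kostant \cite{kostant} proved for semisimple $\g$ that $\cS$ is free over $\cI$,
and deduced that $\cU$ is free over $\cZ$. The deduction is valid for every
$\g$, and Theorem \ref{t-variety} lets us reverse it.

\begin{corollary}\label{c-kostant}
The following are equivalent: $\cS$ is free over $\cI$; $\cU$ is free over
$\cZ$; $\cU$ is flat over $\cZ$.
\end{corollary}

It is natural to ask whether these results come from an isomorphism
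$\cS\simeq\cU$ of modules over the center. They do not.

\begin{theorem}\label{t-example}
There are a nilpotent Lie algebra of dimension $8$ and homogeneous invariants
$p_1,\dots,p_4,q$ with $\eta(q)\in J'$ and $q\notin J$. For this algebra, no
linear bijection $\cS\rightarrow\cU$ or $\mathbf{S}\rightarrow\mathbf{U}$
intertwines $p$ with $\eta(p)$ for all $p\in\cI$.
\end{theorem}

So the Chevalley--Eilenberg complex cannot be omitted from Theorem \ref{t-conj},
and one cannot take $N=1$ in Theorem \ref{t-null}. This obstruction differs from
the one found by Cahen, Gutt and Rawnsley \cite{cgr}, which concerns
\emph{differential} star-products for semisimple $\g$. In that case a module
isomorphism exists by Kostant's theorem.

The algebraic part of our argument does not need a linear bracket. Let $A$ be
the algebra of smooth, holomorphic or regular functions on an open subset of
affine space, with a Poisson bracket. Let $A_\hbar=(A[[\hbar]],\star)$ be its
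Kontsevich quantization, and let $p\mapsto\hat p$ be Kontsevich's map from
Casimir functions to central elements.

\begin{theorem}\label{t-poisson}
Let $p_1,\dots,p_m,q\in A[[\hbar]]$ be Casimir functions. Put
$L=\sum A[[\hbar]]p_i$ and $\hat L=\sum A_\hbar\star\hat p_i$.
\begin{enumerate}
\item[(a)] If $q\in L$, then $\hat q^{\,\star(m+1)}\in\hat L$. If
$\hat q\in\hat L$, then $q^{m+1}\in L$.
\item[(b)] Suppose that the $p_i$ lie in $A$ and generate a radical ideal $L_0$.
Then $A_\hbar/\hat L$ is a flat deformation of $A/L_0$: it is complete,
separated and without $\hbar$-torsion.
\end{enumerate}
\end{theorem}

The quotient $A_\hbar/\hat L$ was proposed as the quantization of a level set by
Chervov and Rybnikov \cite{chr}, and regular level sets are treated in
\cite{flv} and \cite{catt}. Part (b) needs neither smoothness nor a complete
intersection hypothesis. Some condition on $L_0$ is necessary, by Theorem
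\ref{t-example}. It also matters that the generators are Casimir functions:
Willwacher \cite{will} found a zero of a Poisson bracket which does not deform
to a character of $A_\hbar$.

The method extends to Lie superalgebras, where it gives the following.

\begin{theorem}\label{t-super}
Let $\g=\g_0+\g_1$ be any finite-dimensional Lie superalgebra. A homomorphism
$\chi:\cZ\rightarrow\C$ is the infinitesimal character of a simple module if and
only if there is $\xi\in(\g_0)_{\C}^{\ast}$ with $\chi(\eta(p))=p(\xi)$ for all
$p\in\cI$.
\end{theorem}

For $\g_1=0$ this belongs to the classical orbit method (see \cite{duflo},
\cite{duflo2}), and we do not claim that case as new.

Besides the formality theorem, we borrow two ideas. The quantization of a Koszul
complex by means of odd variables, including Lemma \ref{l-mu}, is due to
Cattaneo \cite{catt}. The estimate of weights by B\'ezout's theorem is from
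\cite{ads}. What we add is that the \emph{tangent map} at Cattaneo's
Maurer--Cartan element descends to cochains on the even variables, and that the
resulting complexes detect membership in an ideal up to a bounded power. We do
not know the best exponent in Theorem \ref{t-null}, and we do not treat Poisson
manifolds without global coordinates. Nor do we address the question whether all
solutions of the Kashiwara--Vergne equations come from associators.

\section{Background from \cite{kont}}

\subsection{Weights}

An admissible graph $\Gamma$ has $n\geq1$ numbered vertices of the first type
and $s$ of the second. Its edges are ordered and start at vertices of the first
type. There are no loops and no repeated edges. Place the vertices of the first
type at distinct points of the upper half-plane, and the others in order on the
real line. Modulo the maps $z\mapsto az+b$ ($a>0$, $b\in\mathbb{R}$), these
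configurations form a manifold of dimension $E=2n+s-2$. An edge from $z$ to $z'$
has the angle $\arg\big((z'-z)(\overline{z'}-z)\big)$. If $\Gamma$ has $E$
edges, the angles define a map to the torus $\mathbb{T}^{E}$. The weight
$w_\Gamma$ is the integral of the pullback of the volume form of mass one.

\begin{lemma}\label{l-weight}
We have $|w_\Gamma|\leq2^{E}$. If $n\geq2$ and some vertex of the first type
meets at most one edge, then $w_\Gamma=0$.
\end{lemma}

\begin{proof}
Fix the first vertex at $\sqrt{-1}$. The configuration space becomes an open
subset of $\mathbb{R}^{E}$. An edge of angle $\phi$ satisfies the real equation
\[
\operatorname{Im}\big(e^{-\sqrt{-1}\phi}(z'-z)(\overline{z'}-z)\big)=0,
\]
of degree at most two. The preimages of a regular value of the angle map are
nondegenerate solutions of these $E$ equations, so there are at most $2^E$ of
them. This gives the bound.

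In the second case, the product of at least $E-1$ of the angle forms is pulled
back from the space obtained by forgetting the vertex, which has dimension
$E-2$.
\end{proof}

\subsection{Formality}

By a \emph{coordinate algebra} we mean a supercommutative $\C$-algebra $B$ with
finitely many even or odd elements $x_i$ and supercommuting derivations
$\partial_i$ such that $\partial_ix_j=\delta_{ij}$. The algebras $A$ of the
introduction are examples. So is the localization of a coordinate algebra at an
even element that is not nilpotent.

Let $T(B)$ and $D(B)$ be the spaces of polyvector fields and of polydifferential
operators formed from the $\partial_i$, with coefficients in $B$. They carry the
Schouten and Gerstenhaber brackets, and $D(B)$ has the Hochschild differential.
For polyvector fields $\alpha_i$ of ranks $k_i$, set
\[
\cF_n(\alpha_1,\dots,\alpha_n)=\frac{1}{k_1!\cdots k_n!}
\sum_\Gamma\pm\,w_\Gamma B_\Gamma(\alpha_1,\dots,\alpha_n).
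\]
The sum is over graphs with $k_i$ edges leaving the vertex $i$ and with
$s=2-2n+\sum k_i$. To form the $s$-linear operator $B_\Gamma$, put the
coefficients of the $\alpha_i$ at the vertices of the first type and the
arguments at those of the second. Let each edge differentiate its endpoint,
multiply, and sum over the indices.

\begin{theorem}[Kontsevich]
With suitable signs, depending only on ranks, parities and the graph, the maps
$\cF_n$ form an $L_\infty$-morphism $T(B)\rightarrow D(B)$. Its first component
is the Hochschild--Kostant--Rosenberg map.
\end{theorem}

This is proved in \cite[Section 6]{kont}. The signs are worked out in
\cite{amm}, and with odd variables in \cite[Appendix]{cf}. The $L_\infty$
relations are polynomial identities among derivatives of the coefficients and
arguments, so they hold in any coordinate algebra.

We use the following standard consequence. Let $\alpha\in T(B)[[\hbar]]$ be a
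Maurer--Cartan element, let $\mu_0$ be the product of $B$, and put
\[
\mu=\mu_0+\sum_{n\geq1}\frac{1}{n!}\cF_n(\alpha,\dots,\alpha),\qquad
\cT(\omega)=\sum_{n\geq0}\frac{1}{n!}\cF_{n+1}(\alpha,\dots,\alpha,\omega).
\]
If the sums are finite in each order of $\hbar$, then
\begin{equation}\label{e-twist}
[\mu,\mu]=0,\qquad \cT([\alpha,\omega])=[\mu,\cT(\omega)].
\end{equation}

\subsection{Casimir functions}\label{s-casimir}

Let $A$ be an even coordinate algebra with a Poisson bivector $\gamma$, and take
$\alpha=\hbar\gamma$. Then $\mu$ is the product $\star$. On functions we write
$\hat f=\cT(f)$; this is the map $I_T$ of \cite{kont} and \cite{ads}. It is
$\C[[\hbar]]$-linear, $\hat f\equiv f$ modulo $\hbar$, and $\hat1=1$ by Lemma
\ref{l-weight}. If $p$ and $q$ are Casimir functions, then $\hat p$ is central
and $\widehat{pq}=\hat p\star\hat q$ (\cite[Section 8.2]{kont}, \cite{mt}).

Now let $A=\cS$, and let $\gamma$ be the linear bivector, scaled so that
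$x\star y-y\star x=\hbar[x,y]$ for $x,y\in\g$. Then $\cS[\hbar]$ is closed under
$\star$, and is graded with $\deg\hbar=1$. By \cite[Section 8.3]{kont} and
Shoikhet's theorem on the vanishing of wheels \cite{shoikhet},
\begin{equation}\label{e-duflo}
\hat r=r,\qquad\text{and at }\hbar=1,\quad\eta(r\star r')=\eta(r)\eta(r')
\qquad(r,r'\in\cS).
\end{equation}

\section{Tangent map for Koszul complexes}

Let $A$ and $\gamma$ be as at the beginning of Section \ref{s-casimir}, and fix
Casimir functions $p_1,\dots,p_m\in A[[\hbar]]$. On $B=A\otimes\Lambda$ consider
\[
Q=\sum_ip_i\iota_i,\qquad\alpha=\hbar\gamma+Q.
\]
We have $[Q,Q]=0$ and $[\gamma,Q]=0$, so $\alpha$ is a Maurer--Cartan element. A
term of $\mu$ with $k$ copies of $Q$ has $2-k$ arguments. If $\omega$ has rank
$j$, a term of $\cT(\omega)$ with $k$ copies of $Q$ has $j-k$ arguments. Hence
both sums are finite in each order of $\hbar$, and (\ref{e-twist}) holds.

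Everything in this section rests on one remark. The coefficients of $\gamma$ and
$Q$ do not involve the $\epsilon_i$. Therefore
\begin{quote}
$(\ast)$ in a nonzero term, an edge carrying some $\iota_i$ ends at the vertex
of $\omega$ or at a vertex of the second type.
\end{quote}

\begin{lemma}\label{l-mu}
The element $\mu$ is the sum of the $\Lambda$-linear extension of $\star$ and of
the odd derivation $\hat Q=\sum_i\hat p_i\star\iota_i$ of this product.
\end{lemma}

\begin{proof}
The terms without $Q$ give $\star$. The terms with two copies of $Q$ have no
vertex of the second type, and vanish by $(\ast)$. The terms with one copy give
an operator $\hat Q$, which kills $A$ by $(\ast)$. It is a derivation of $\star$
because $[\mu,\mu]=0$.

Now take $\omega=\epsilon_i$ in (\ref{e-twist}) and keep the terms without
arguments. Since $\cT(\epsilon_i)=\hat1\,\epsilon_i=\epsilon_i$, we get
$\hat Q\epsilon_i=\cT(p_i)=\hat p_i$.
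\end{proof}

Restriction of the arguments from $B$ to $A$ gives surjections
\[
T(B)[[\hbar]]\rightarrow K=T(A)[[\hbar]]\otimes\Lambda,\qquad
D(B)[[\hbar]]\rightarrow\hat K=D(A)[[\hbar]]\otimes\Lambda .
\]
The subspace $A[[\hbar]]$ is closed under the Poisson bracket and under $\star$,
and it is killed by $Q$ and $\hat Q$. So the differentials $[\alpha,\cdot\,]$
and $[\mu,\cdot\,]$ descend. On $K$ we obtain the sum of $[\hbar\gamma,\cdot\,]$
and $\sum p_i\iota_i$. On $\hat K$ we obtain the sum of the Hochschild
differential of $A_\hbar$ and $\sum\hat p_i\star\iota_i$. In both cases the
summands have signs depending only on the bidegree $(j,k)$, where $j$ is the
number of arguments and $k$ is the degree in $\epsilon$.

\begin{proposition}\label{p-tangent}
The map $\cT$ descends to a quasi-isomorphism $K\rightarrow\hat K$. It sends an
element $f$ of bidegree $(0,0)$ to $\hat f$.
\end{proposition}

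\begin{proof}
The kernel of the first surjection consists of the polyvector fields $\omega$
each of whose terms contains some $\iota_i$. In any graph, the corresponding
edge starts at $\omega$ and is not a loop. By $(\ast)$ it differentiates an
argument, so $\cT(\omega)$ vanishes on arguments from $A$. Thus $\cT$ descends,
and it is a chain map by (\ref{e-twist}).

In the descended map, every edge leaving a copy of $Q$ ends at $\omega$. So the
terms with $k$ copies of $Q$ lower the degree in $\epsilon$ by $k$. Reduce
modulo $\hbar$ and filter by the degree in $\epsilon$. The associated graded map
is $\cF_1\otimes1:T(A)\otimes\Lambda\rightarrow D(A)\otimes\Lambda$. This is a
quasi-isomorphism, since it is the tensor product of $A\otimes\Lambda$ with the
Hochschild--Kostant--Rosenberg map for constant coefficients. The filtration is
finite, and both complexes are complete and without $\hbar$-torsion. Hence $\cT$
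is a quasi-isomorphism.

Finally, if $\omega$ has rank zero, no copy of $Q$ can occur.
\end{proof}

The next lemma relates such complexes to ideals.

\begin{lemma}\label{l-power}
Let $z,z_1,\dots,z_m$ be central elements of an algebra $\mathcal{A}$. Let
$M^0=\mathcal{A},M^1,M^2,\dots$ be left $\mathcal{A}$-modules. Suppose that
$\bigoplus M^j\otimes\Lambda^k$ has a differential $\delta'+\delta''$, where
$\delta''=\pm\sum z_i\iota_i$ in each bidegree, and $\delta'$ has bidegree
$(1,0)$, commutes with $z$ and kills $1\in M^0$. Let $N\geq1$ be such that
$M^j\otimes\Lambda^j=0$ for $j\geq N$.
\begin{enumerate}
\item[(a)] A coboundary lying in $M^0\otimes\Lambda^0$ belongs to
$\sum\mathcal{A}z_i$.
\item[(b)] If $z\in\sum\mathcal{A}z_i$, then $z^N\in M^0\otimes\Lambda^0$ is a
coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of bidegree $(0,0)$ of a coboundary lies in
$\delta''(M^0\otimes\Lambda^1)$. This proves (a).

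For (b), write $z=\sum u_iz_i$. The anticommutator of $\sum u_i\epsilon_i$ and
$\sum z_i\iota_i$ is $z$, so $z$ kills the homology of $\delta''$. Let
$c=c_j+c_{j+1}+\cdots$ be a cocycle with $c_l\in M^l\otimes\Lambda^l$. Then
$\delta''c_j=0$, so $zc_j=\delta''c'$ for some
$c'\in M^j\otimes\Lambda^{j+1}$. The cocycle $zc-(\delta'+\delta'')c'$ has
components only for $l\geq j+1$. Start with $c=1$ and repeat this $N$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-poisson}]
We prove the theorem for every even coordinate algebra $A$.

(a) Lemma \ref{l-power} applies with $N=m+1$ to $K$ with $z=q$. It also applies
to $\hat K$ with $z=\hat q$, where $A_\hbar$ acts on the values of cochains. By
Proposition \ref{p-tangent}, the cocycle $q^N$ is a coboundary in $K$ if and
only if $\cT(q^N)=\hat q^{\,\star N}$ is a coboundary in $\hat K$. Use part (b)
of the lemma in one complex and part (a) in the other.

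(b) Suppose that $\hbar^nu\in\hat L$, and let $f\in A$ be the constant term of
$u$. We claim that $f\in L_0$. This is clear if $f$ is nilpotent. Otherwise pass
to the coordinate algebra $A[1/f]$. There $u$ is $\star$-invertible, so
$\hbar^n$ lies in the ideal generated by the $\hat p_i$. By (a), a power of
$\hbar$ lies in $\sum A[1/f][[\hbar]]\,p_i$. Comparing coefficients, we get
$1\in L_0A[1/f]$. Hence $f\in\sqrt{L_0}=L_0$.

Let $\widetilde L$ be the $\hbar$-adic closure of the ideal of all such $u$. Its
elements have constant term in $L_0$, and $\hbar u\in\widetilde L$ implies
$u\in\widetilde L$. Thus any $u\in\widetilde L$ can be written as
\[
u=\sum_if_i\star\hat p_i+\hbar u',\qquad f_i\in A,\quad u'\in\widetilde L.
\]
Iterating and summing the series, we find that $u\in\hat L$. So
$\hat L=\widetilde L$, which is the assertion.
\end{proof}

\section{Conjugacy of systems on Lie groups}

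We now take $A=\cS$ with the linear bracket, and $p_i\in\cI$. The coordinates
$x_1,\dots,x_d$ form a basis of $\g$.

A polyvector field of rank $j$ is an element of $\Hom(\wedge^j\g,\cS)$, and
$[\gamma,\cdot\,]$ is the Chevalley--Eilenberg differential up to
normalization. On the other side, evaluate a Hochschild cochain on elements of
$\g$ and antisymmetrize. This is the usual chain map to the Chevalley--Eilenberg
complex of the action by commutators.

Let $\Psi_\hbar$ be the map of Proposition \ref{p-tangent} followed by this
antisymmetrization. In the monomial basis of $\wedge\g^{\ast}\otimes\Lambda$ it
is a finite matrix of operators $\cS\rightarrow\cS[[\hbar]]$.

\begin{lemma}\label{l-estimate}
There are constants $l$ and $C$ such that the coefficient of $\hbar^n$ in any
entry of $\Psi_\hbar$ has the form
$r\mapsto\sum c_{\beta\nu}x^{\beta}\partial^{\nu}r$, with
\[
|\beta|\leq l,\qquad n-l\leq|\nu|\leq n,\qquad\sum|c_{\beta\nu}|\leq C^{n+1}.
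\]
If the entry preserves the degree in $\epsilon$, then $\beta=0$ and $|\nu|=n$.
\end{lemma}

\begin{proof}
Suppose that the entry starts from rank $j$ and lowers the degree in $\epsilon$
by $k$. A contributing graph has $n$ vertices labeled $\gamma$, $k$ labeled $Q$,
one labeled $\omega$, and $j-k$ vertices of the second type, which carry linear
functions. The edges leaving the copies of $Q$ end at $\omega$. The other $2n+j$
edges carry derivatives in $x$.

Let $|\nu|$ of the latter end at $\omega$. They start at distinct copies of
$\gamma$, so $|\nu|\leq n$. The remaining $2n+j-|\nu|$ derivatives act on
polynomials of total degree at most $n+j+kl_0$, where $l_0$ bounds the degrees
of the $p_i$. Hence
\[
0\leq|\beta|\leq|\nu|-n+kl_0 .
\]
This proves the assertions about $\beta$ and $\nu$, with $l=ml_0$.

Put $E=2n+j+k$. Since $\gamma$ is linear, at most one edge ends at each copy of
it. To specify a graph, first choose for each edge either one of the $j+1$ other
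vertices or the label $\gamma$. Then give distinct endpoints to the edges with
that label. So there are at most $(j+2)^En!$ graphs. Each has weight at most
$2^E$, and enters with the factor $1/(n!\,k!)$.

For each graph there are at most $(d+m)^E$ choices of indices. A choice gives
the product of $n$ coefficients of $\gamma$, or derivatives of them, and of a
bounded number of derivatives of the $p_i$ and of the arguments. The sum of the
absolute values of the coefficients of this product is at most exponential in
$n$. The factors $n!$ cancel, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-conj}]
By Lemma \ref{l-estimate}, $\Psi_\hbar$ takes polynomials in $x$ to polynomials
in $x$ and $\hbar$. We may therefore set $\hbar=1$. Rescale each bidegree other
than $(0,0)$, in the source and in the target, by a nonzero constant, so that
the differentials are normalized as in the introduction. By Proposition
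\ref{p-tangent} and (\ref{e-duflo}), we obtain a matrix $\Psi$ which fixes the
elements of bidegree $(0,0)$, and for which
\[
\eta\circ\Psi:K(\cS;p)\rightarrow K(\cU;\eta(p))
\]
is a chain map.

Replacing $p_i$ by $p_i-\lambda_i$ adds terms in which some vertex carries a
constant vector field. Such a vertex meets only one edge, so these terms vanish
by Lemma \ref{l-weight}. Thus the same $\Psi$ serves for all $\lambda$.

Now regard $\cS$ as a space of distributions on $\g$. Then $x^\beta$ is a
derivative of order $|\beta|$, and $\partial^\nu$ is multiplication by a
monomial of degree $|\nu|$. By Lemma \ref{l-estimate}, each entry of $\Psi$ is a
differential operator of order at most $l$ whose coefficients converge near $0$.
So the entries lie in $\mathfrak{D}$.

Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ preserves the degree in $\epsilon$
and $\Psi_1$ lowers it. By the last assertion of the lemma, $\Psi_0$ is
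multiplication by a matrix of analytic functions. Its value at $0$ is the term
with $n=0$, that is, $\cF_1$ followed by antisymmetrization. This is a nonzero
scalar in each bidegree, so $\Psi_0$ is invertible. Since $\Psi_0^{-1}\Psi_1$ is
nilpotent, $\Psi$ is invertible over $\mathfrak{D}$. Both $\Psi$ and its inverse
preserve distributions supported at $0$. This proves the theorem for $\cS$ and
$\cU$.

Finally, the differential of $K(\mathbf{U};\eta(p)-\lambda)$, transported to
$\g$ by $\eta$, is a matrix over $\mathfrak{D}$, because $\exp$ and $\rho$ are
analytic. An element of $\mathfrak{D}$ is determined by its action on $\cS$.
Hence the chain map identity holds on all germs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-derived}]
Since $\Psi$ does not depend on $\lambda$, it gives an $R$-linear isomorphism
\[
K(\mathbf{S}\otimes R;p-t)\simeq K(\mathbf{U}\otimes R;\eta(p)-t).
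\]
For any $M$, the Koszul complex of the $z_i-t_i$ on $M\otimes R$ is a resolution
of $M$, with $t_i$ acting as $z_i$. So these two complexes are quasi-isomorphic
to the two Chevalley--Eilenberg complexes. The same applies to $\cS$ and $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-null}]
By Theorem \ref{t-conj}, $q^N$ is a coboundary in $K(\cS;p)$ if and only if
$\eta(q)^N$ is a coboundary in $K(\cU;\eta(p))$. In both complexes the terms of
bidegree $(j,j)$ vanish for $j>\min(m,d)$. Now apply Lemma \ref{l-power}.
\end{proof}

\section{Associated varieties and freeness over the center}

Let $\tilde p_i\in\cI[\hbar]$ be the homogenization of $p_i$. Let $\circ$ denote
either the commutative product or $\star$, and let $J_\circ$ be the ideal
$\sum\cS\circ p_i$ at $\hbar=1$. By (\ref{e-duflo}), $\gr J_\circ$ equals
$\gr J$ in the first case and $\gr J'$ in the second.

\begin{lemma}\label{l-local}
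Let $f\in\cS$ be homogeneous and nonzero. Then $f$ lies in the radical of
$\gr J_\circ$ if and only if some power of $\hbar$ lies in
$\sum_i\cS[1/f][[\hbar]]\circ\tilde p_i$.
\end{lemma}

\begin{proof}
Suppose that $\sum r_i\circ p_i$ has leading term $f^n$. Homogenizing, we get
$\sum\tilde r_i\circ\tilde p_i=\hbar^{k}u$ in $\cS[\hbar]$, with $u\equiv f^n$
modulo $\hbar$. The element $u$ is invertible in $\cS[1/f][[\hbar]]$.

Conversely, let $\hbar^k=\sum u_i\circ\tilde p_i$. Modulo $\hbar^{k+1}$, the
product $\circ$ is a bidifferential operator of finite order with polynomial
coefficients. So for large $n$ there are $v_i\in\cS[\hbar]$ with
$f^n\circ u_i\equiv v_i$ modulo $\hbar^{k+1}$. Then
\[
\sum_iv_i\circ\tilde p_i\equiv\hbar^kf^n\pmod{\hbar^{k+1}}
\]
in $\cS[\hbar]$. Take the homogeneous component of degree $k+n\deg f$ and set
$\hbar=1$. The result is an element of $J_\circ$ with leading term $f^n$.
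\end{proof}

\begin{proof}[Proof of Theorem \ref{t-variety}]
Apply Theorem \ref{t-poisson}(a) to $A=\cS[1/f]$ and the $\tilde p_i$, with $q$
a power of $\hbar$. By (\ref{e-duflo}), the $\tilde p_i$ are their own
quantizations. So the condition in Lemma \ref{l-local} is the same for the two
products. Both radicals are homogeneous ideals, and hence they coincide. The
statements about the variety and the dimension follow. If the $p_i$ are
homogeneous, then $J\subset\gr J'\subset\sqrt J$, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-kostant}]
If $\cS$ is free over $\cI$, it has a homogeneous basis, and this lifts to a
basis of $\cU$ over $\cZ$. Free modules are flat. It remains to assume that
$\cU$ is flat and to prove that $\cS$ is free.

Let $\cI_+$ be the ideal of invariants without constant term, and put
$\overline{\cU}=\cU/\cU\eta(\cI_+)$. This algebra is nonzero, by Theorem
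\ref{t-null} with $q=1$. By flatness, a free resolution of
$\C=\cZ/\eta(\cI_+)$ over $\cZ$ induces a free resolution of $\overline{\cU}$
over $\cU$. Thus
\[
\Tor_i^{\cU}(\overline{\cU},\overline{\cU})\simeq
\overline{\cU}\otimes\Tor_i^{\cI}(\C,\C)
\]
as left modules. Since $\cU$ is noetherian of global dimension $d$, the left
side is finitely generated, and vanishes for $i>d$. Taking $i=1$, we see that
$\cI_+/\cI_+^2$ has finite dimension, so $\cI$ is finitely generated. By Serre's
regularity criterion, $\cI$ is a polynomial algebra on homogeneous elements
$p_1,\dots,p_m$.

By flatness again, the $\eta(p_i)$ form a regular sequence in $\cU$. Hence
$\overline{\cU}$ has Gelfand--Kirillov dimension at most $d-m$. By Theorem
\ref{t-variety}, the common zero set of the $p_i$ has dimension at most $d-m$.
So the $p_i$ form a homogeneous regular sequence in $\cS$, and $\cS$ is free
over $\C[p_1,\dots,p_m]=\cI$.
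\end{proof}

\section{An example of dimension eight}

Let $\mathfrak h$ be the Heisenberg algebra with basis $x,y$ and $v=[x,y]$. Let
it act on the abelian algebra $\mathfrak n$ with basis $x',y',w,a,b$ by
\[
[x,y']=[x',y]=w,\qquad[x,w]=[x',v]=a,\qquad[y,w]=[y',v]=b,
\]
the other brackets being zero. Then $\g=\mathfrak h\ltimes\mathfrak n$ is
nilpotent, and $a,b$ are central. Put
\[
\ell_1=bx-ay,\qquad\ell_2=bx'-ay',\qquad
P_1=vw+\ell_1,\qquad P_2=\tfrac12w^2+\ell_2 .
\]
The polynomials $P_1$ and $P_2$ Poisson commute with the generators $x,y,x',y'$,
so they are invariant. We take
\[
(p_1,p_2,p_3,p_4)=\big(a^3,\ b^3,\ P_2^3,\ (P_1-P_2)^2\big),\qquad
q=a^2b^2P_2^2(P_1-P_2).
\]

\begin{lemma}\label{l-out}
$q\notin J$.
\end{lemma}

\begin{proof}
Set $x=y=x'=y'=0$, and use $u=v-w/2$ as a variable in place of $v$. Then $J$
becomes the monomial ideal $(a^3,b^3,w^6,w^2u^2)$, and $q$ becomes
$\frac14a^2b^2w^5u$, which does not belong to it.
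\end{proof}

\begin{lemma}\label{l-in}
$\eta(q)\in J'$.
\end{lemma}

\begin{proof}
Since $\g$ is nilpotent, $\eta$ is the symmetrization map. Each monomial of
$P_1$ and $P_2$ is a product of commuting elements, so $\eta(P_1)$ and
$\eta(P_2)$ are given by the same expressions in $\cU$.

Identify $\cS$ with $\cU$ by $fg\mapsto\eta(f)g$, for $f\in S(\mathfrak h)$ and
$g\in S(\mathfrak n)$. In the Heisenberg algebra,
\[
\eta(f)x=\eta(fx-\tfrac12v\,\partial_yf),\qquad
\eta(f)y=\eta(fy+\tfrac12v\,\partial_xf).
\]
A central element may be inserted between $\eta(f)$ and $g$. It follows that
$\eta(P_2)$ and $\eta(P_1-P_2)$ act on $\cS$ as the operators
\[
t=P_2,\qquad e=P_1-P_2-\tfrac12v\theta,\qquad\text{where }
\theta=a\partial_x+b\partial_y .
\]
Thus $\cU/J'$ is identified with $M=\cS/(a^3\cS+b^3\cS+t^3\cS+e^2\cS)$.

The operators $a,b,v,w,\ell_1,\ell_2,\theta$ commute with one another, so they
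act on $M$. Put
\[
X_1=t+e-\ell_1=v(w-\tfrac12\theta),\qquad X_2=t-\ell_2=\tfrac12w^2 .
\]
Then
\begin{equation}\label{e-key}
(w+\tfrac12\theta)X_1=v(2X_2-\tfrac14\theta^2).
\end{equation}

Let $\xi=x-x'$, $\zeta=y-y'$ and $\Delta=x\zeta-y\xi=x'\zeta-y'\xi$. Define
\begin{align*}
h_0&=a^2b^2t^2,\qquad h_1=ab^2t^2\xi+a^2bt^2\zeta+a^2b^2t\Delta,\\
h_2&=b^2t^2\xi^2+abt^2\xi\zeta+a^2t^2\zeta^2
+ab^2t\xi\Delta+a^2bt\zeta\Delta+a^2b^2\Delta^2,\\
g_0&=a^2b^2t,\qquad g_1=ab^2t\xi+a^2bt\zeta+2a^2b^2\Delta .
\end{align*}
The class of $\eta(q)$ in $M$ is $eh_0$, and we must show that it is zero.

Put $h_{-1}=g_{-1}=0$. Modulo $a^3,b^3,t^3$ we have
\begin{align*}
ah_n&=\xi h_{n-1},& bh_n&=\zeta h_{n-1},& th_n&=\Delta h_{n-1},\\
ag_n&=\xi g_{n-1},& bg_n&=\zeta g_{n-1},& tg_n&=\Delta g_{n-1}+h_n .
\end{align*}
So $(t-\ell_i)h_n=0$ and $(t-\ell_i)g_n=h_n$ for $i=1,2$. That is,
\[
X_1h_n=eh_n,\qquad X_2h_n=0,\qquad X_1g_n=h_n+eg_n,\qquad X_2g_n=h_n .
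\]
From $\theta\xi=a$, $\theta\zeta=b$ and $\theta\Delta=\ell_2$ we also get, in
$M$,
\[
\theta h_2=3h_1,\qquad\theta h_1=2h_0,\qquad\theta g_1=2g_0,\qquad
\theta h_0=\theta g_0=0 .
\]

Now apply (\ref{e-key}) to $h_1$, $eg_1$, $h_2$ and $g_0$, using $e^2=0$. We
obtain, in this order,
\begin{align*}
e(wh_1+h_0)&=0, & e(wh_1+h_0)&=2veh_1,\\
e(wh_2+\tfrac32h_1)&=-\tfrac32vh_0, & w(h_0+eg_0)&=2vh_0 .
\end{align*}
The first two equations give $veh_1=0$. Multiply the last two by $v$, and
substitute $vw=X_1+\frac12v\theta$. They become
\[
3veh_1=-\tfrac32v^2h_0,\qquad 2eh_0=2v^2h_0 .
\]
Hence $eh_0=v^2h_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-example}]
The first assertion is given by Lemmas \ref{l-out} and \ref{l-in}. An
intertwining bijection $\cS\rightarrow\cU$ would carry $J$ onto $J'$ and $q\cS$
onto $\eta(q)\cU$. This is impossible, since $\eta(q)\cU\subset J'$ while
$q\cS\not\subset J$.

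By Lemma \ref{l-in}, every germ on $G$ killed by the $\eta(p_i)$ is killed by
$\eta(q)$. On the other hand, $J$ is homogeneous and does not contain $q$. So
there is a homogeneous polynomial on $\g$ which is orthogonal to $J$ and not to
$q$. It is killed by the $p_i$ but not by $q$. This excludes an intertwining
bijection $\mathbf{S}\rightarrow\mathbf{U}$.
\end{proof}

\section{Extension to Lie supergroups}

Let $\g=\g_0+\g_1$ be a finite-dimensional Lie superalgebra. We refer to
\cite[Section 6]{ads} for distributions on supergroups. The map $\eta$ is
defined with the Berezinian in place of the determinant, and $\cZ$ is the
supercenter. The facts recalled in Section \ref{s-casimir} follow from
identities among weights, and remain true with the Koszul rule of signs.

\begin{theorem}\label{t-supernull}
If $p_1,\dots,p_m$ and $q$ are even, then Theorems \ref{t-conj}, \ref{t-null}
and \ref{t-variety} hold for $\g$, with $N=m+1$ and with zero sets taken in
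$(\g_0)_{\C}^{\ast}$.
\end{theorem}

\begin{proof}
The formality theorem was stated with odd coordinates. The vector field $Q$ is
still odd, and $(\ast)$ still holds. So Lemma \ref{l-mu}, Proposition
\ref{p-tangent} and Theorem \ref{t-poisson}(a) are unchanged. In Lemma
\ref{l-power} we may choose the $u_i$ even.

The space $\wedge\g$ now has infinite dimension. However, $k\leq m$, so each
degree of $K(M;z)$ is a finite sum of copies of $M$. Lemma \ref{l-estimate} and
the proof of Theorem \ref{t-conj} therefore apply in each degree separately. The
terms of bidegree $(j,j)$ vanish for $j>m$, which gives $N=m+1$.

In Theorem \ref{t-variety}, both radicals contain all odd elements and all
nilpotent elements. So we need Lemma \ref{l-local} only for $f$ even and not
nilpotent. Such an $f$ is not a zero divisor, and the proof is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-super}]
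An odd element of $\cZ$ or $\cI$ has square zero. It is therefore killed by
every homomorphism to $\C$. An odd element of $\cZ$ also acts as zero on a
simple graded module, since its kernel is a nonzero submodule. So only even
elements matter.

Let $\mathfrak m$ be the set of even $p\in\cI$ with $\chi(\eta(p))=0$. By
Theorem \ref{t-supernull} with $q=1$, applied to finite subsets of
$\mathfrak m$, the ideal $\cU\eta(\mathfrak m)$ is proper if and only if
$\cS\mathfrak m$ is proper. The first condition says that some simple module has
infinitesimal character $\chi$. The second says that $\mathfrak m$ lies in a
maximal ideal of $\cS$. These maximal ideals are the kernels of the evaluations
at the points of $(\g_0)_{\C}^{\ast}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} A. Alekseev and E. Meinrenken, \emph{On the Kashiwara--Vergne
conjecture}, Invent. Math. 164 (2006), 615--634.

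\bibitem{alm} J. Alm, \emph{Two-colored noncommutative Gerstenhaber formality
and infinity Duflo isomorphism}, arXiv:1104.2194.

\bibitem{ads} M. Andler, A. Dvorsky and S. Sahi, \emph{Kontsevich quantization
and invariant distributions on Lie groups}, Ann. Sci. \'Ecole Norm. Sup. 35
(2002), 371--390.

\bibitem{ast} M. Andler, S. Sahi and C. Torossian, \emph{Convolution of
invariant distributions: proof of the Kashiwara--Vergne conjecture}, Lett. Math.
Phys. 69 (2004), 177--203.

\bibitem{amm} D. Arnal, D. Manchon and M. Masmoudi, \emph{Choix des signes pour
la formalit\'e de M. Kontsevich}, Pacific J. Math. 203 (2002), 23--66.

\bibitem{cgr} M. Cahen, S. Gutt and J. Rawnsley, \emph{On tangential star
products for the coadjoint Poisson structure}, Comm. Math. Phys. 180 (1996),
99--108.

\bibitem{cr} D. Calaque and C. A. Rossi, \emph{Compatibility with cap-products
in Tsygan's formality and homological Duflo isomorphism}, arXiv:0805.3444.

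\bibitem{catt} A. S. Cattaneo, \emph{Deformation quantization and reduction},
arXiv:math/0701378.

\bibitem{cf} A. S. Cattaneo and G. Felder, \emph{Relative formality theorem and
quantisation of coisotropic submanifolds}, Adv. Math. 208 (2007), 521--548.

\bibitem{chr} A. Chervov and L. Rybnikov, \emph{Deformation quantization of
submanifolds and reductions via Duflo--Kirillov--Kontsevich map},
arXiv:hep-th/0409005.

\bibitem{duflo} M. Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur
un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 265--288.

\bibitem{duflo2} M. Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie
alg\'ebriques}, Acta Math. 149 (1982), 153--213.

\bibitem{flv} R. Fioresi, M. A. Lled\'o and V. S. Varadarajan, \emph{On the
deformation quantization of affine algebraic varieties}, arXiv:math/0406196.

\bibitem{kv} M. Kashiwara and M. Vergne, \emph{The Campbell--Hausdorff formula
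and invariant hyperfunctions}, Invent. Math. 47 (1978), 249--272.

\bibitem{kont} M. Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem{kostant} B. Kostant, \emph{Lie group representations on polynomial
rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem{mt} D. Manchon and C. Torossian, \emph{Cohomologie tangente et
cup-produit pour la quantification de Kontsevich}, Ann. Math. Blaise Pascal 10
(2003), 75--106.

\bibitem{pt} M. Pevzner and C. Torossian, \emph{Isomorphisme de Duflo et la
cohomologie tangentielle}, arXiv:math/0310128.

\bibitem{shoikhet} B. Shoikhet, \emph{Vanishing of the Kontsevich integrals of
the wheels}, Lett. Math. Phys. 56 (2001), 141--149.

\bibitem{will} T. Willwacher, \emph{A counterexample to the quantizability of
modules}, arXiv:0706.0970.

\end{thebibliography}
\end{document}
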